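\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{limitagain}{Theorem \ref{thm:limit}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\title{Mesh Preservation for the Finite Difference Convolution\\ by a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{LR}, Leake and Ryder prove the conjecture of Br\"and\'en, Krasikov, and Shapiro that the finite difference convolution preserves polynomials whose roots are real and at least $b$ apart. We give a shorter, self-contained proof. It rests on one recursive identity, which writes $\im\big(h(z-b)\overline{h(z)}\big)$, for $h$ the convolution, as a weighted sum of squares. The hypothesis on the roots serves only to make the weights non-negative. No interlacing theory or polar derivative is needed. We also give a short proof of the limit formula of Leake and Ryder that relates this convolution to the $q$-multiplicative one.
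\end{abstract}

\section{Introduction}

We write $\R_n[x]$ and $\C_n[x]$ for the real and the complex polynomials of degree at most $n$. A theorem of Walsh \cite{Wal} says that the additive convolution
\[
    p \boxplus^n r := \sum_{k=0}^n \partial_x^k p \cdot (\partial_x^{n-k} r)(0)
\]
of two real-rooted polynomials in $\R_n[x]$ is real-rooted (see also \cite{MSS}). In \cite{BKS}, Br\"and\'en, Krasikov, and Shapiro ask for the analogous statement with differences in place of derivatives, and with well-separated real roots in place of real roots.

\subsection*{The $b$-Additive Convolution}

For $b>0$ and $p,r$ of degree at most $n$, set
\[
    \Delta_b p := \frac{p(x)-p(x-b)}{b},
    \qquad\qquad
    p \boxplus_b^n r := \sum_{k=0}^n \Delta_b^k p \cdot (\Delta_b^{n-k} r)(0).
\]

\begin{definition}
A real polynomial is \emph{$b$-mesh} if its roots are real and simple, and any two of them differ by at least $b$. Constants, including $0$, count as $b$-mesh.
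\end{definition}

\begin{theorem}[Leake--Ryder]\label{thm:main}
Let $b>0$. If $p,r \in \R_n[x]$ are $b$-mesh, then $p \boxplus_b^n r$ is $b$-mesh.
\end{theorem}

The conjecture in \cite{BKS} is the case $b=1$, stated with forward differences. The substitution $x \mapsto -x$ passes between the two conventions.

\subsection*{Earlier Proofs}

The only proofs of Theorem \ref{thm:main} that we know are the two in \cite{LR}. One takes a limit in Lamprecht's theorem \cite{Lam} on the $q$-multiplicative convolution. The other, which is the simpler, adapts Lamprecht's induction to show that the convolution preserves interlacing. It uses the cone properties of the interlacing relation and Fisk's result \cite{Fis} that $\Delta_b$ preserves mesh. It also needs a second difference operator $\Delta^*_{b,n}$, which does not preserve mesh. This obstacle is overcome by a root location argument, showing that $(t\Delta_b+\Delta^*_{b,n})g$ is $b$-mesh when $g$ has gaps strictly larger than $b$ and $t$ is large.

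\subsection*{A Sum of Squares}

Our proof, in \S\ref{sect:proof}, needs none of these ingredients. Instead of lowering the degree with derivative-like operators, whose effect on the roots must then be controlled, we lower it by \emph{deleting roots}. This obviously preserves mesh. The inductive step becomes an exact identity (Proposition \ref{prop:sos}) with explicit non-negative coefficients, and gaps equal to $b$ need no special treatment.

Several ideas come from earlier work. We keep from \cite{Lam,LR} the plan of removing a linear factor from one input and then exchanging the two inputs. The reduction to a pair $(xu,u)$ also appears in \cite{BKS}. Lemma \ref{lem:expand} is an interpolated form of the recursive identities of \cite{LR}, and its classical analogue amounts to a row expansion of the permutation formula in \cite{MSS}. Lemma \ref{lem:criterion} is a Hermite--Biehler form of the known fact that $h$ is $b$-mesh when it interlaces $h(x-b)$. Recursions of Christoffel--Darboux type are a familiar route to real roots, for instance in the work of Heilmann and Lieb \cite{HL}. What we add is Proposition \ref{prop:sos}.

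\subsection*{The Analytic Connection}

The first proof in \cite{LR} goes through the following formula, whose notation we recall in \S\ref{sect:limit}. There we replace its proof by series expansions with a few lines of linear algebra. The proof of Theorem \ref{thm:main} does not depend on it.

\begin{theorem}[Leake--Ryder]\label{thm:limit}
For $b \geq 0$ and $p,r \in \C_n[x]$, uniformly on compact sets,
\[
    \lim_{q \to 1}\, (1-q)^n \left[E_{q,b}(p) \boxtimes_{q^b}^n E_{q,b}(r)\right](q^x) = \frac{1}{n!}\; p \boxplus_b^n r.
\]
\end{theorem}

The constant $1/n!$ is a matter of normalization. It is left out of the statement in \cite{LR}, but is present in the computation there.

\section{A Direct Proof using Sums of Squares}\label{sect:proof}

Fix $b>0$, and abbreviate $\Delta_b$ to $\Delta$ and $\boxplus_b^n$ to $*_n$.

\subsection{Preliminaries}

\subsubsection*{Rising Factorials}

Let $e_k := x(x+b)\cdots(x+(k-1)b)/k!$, with $e_0=1$ and $e_k=0$ for $k<0$. Then $\Delta e_k = e_{k-1}$, and $e_k(0)=0$ for $k \neq 0$. So the definition gives $e_j *_n e_k = e_{j+k-n}$ for $0 \leq j,k \leq n$. Hence $*_n$ is commutative, with unit $e_n$. Since $\Delta$ commutes with translations, we also have
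\begin{equation}\label{eq:unit}
    f(x-s) *_n g = (f *_n g)(x-s),
    \qquad\text{and in particular}\qquad
    e_n(x-s) *_n g = g(x-s).
\end{equation}
The translates of $e_n$ span $\R_n[x]$, because their span contains each $\Delta^k e_n = e_{n-k}$.

\subsubsection*{Lagrange Weights}

Let $g$ be $b$-mesh of degree $n \geq 1$, with roots $\beta_1,\dots,\beta_n$. Put $g_j := g/(x-\beta_j)$, and $g_{jk} := g_j/(x-\beta_k)$ for $j \neq k$. These polynomials are again $b$-mesh. Since $(\Delta g)(\beta_j) = g_j(\beta_j-b)$, Lagrange interpolation at the roots gives
\begin{equation}\label{eq:weights}
    \Delta g = \sum_{j=1}^n d_j g_j,
    \qquad\qquad
    d_j := \frac{g_j(\beta_j-b)}{g_j(\beta_j)} = \prod_{k \neq j}\left(1-\frac{b}{\beta_j-\beta_k}\right) \geq 0.
\end{equation}
Here every factor is non-negative because $|\beta_j-\beta_k| \geq b$. Comparing leading coefficients shows that $\sum_j d_j = n$.

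\subsubsection*{A Criterion for Mesh}

\begin{lemma}\label{lem:criterion}
If $h \in \R[x]$ satisfies $\im\big(h(z-b)\overline{h(z)}\big) \geq 0$ whenever $\im z>0$, then $h$ is $b$-mesh.
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant. By hypothesis, $F(z) := h(z-b)/h(z)$ takes no value with negative imaginary part in the upper half-plane, so it has no pole there. A leftmost root of $h$ in that half-plane would be such a pole. As $h$ is real, all its roots $\gamma_k$ are therefore real.

Now $F(z) = \prod_k \frac{z-\gamma_k-b}{z-\gamma_k}$. The argument of the $k$th factor is the angle $\theta_k \in (0,\pi)$ that the segment $[\gamma_k,\gamma_k+b]$ subtends at $z$. If $h$ is not $b$-mesh, two of these segments share an interior point $t$. Take $z=t+iy$. As $y \to 0$, two of the angles tend to $\pi$, and as $y \to \infty$, all of them tend to $0$. So $\sum_k \theta_k = 3\pi/2$ for some $y$, and there $\im F(z)<0$, a contradiction.
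\end{proof}

\subsection{Recursive Identities}

In this subsection $g$, $\beta_j$, and $d_j$ are as in \eqref{eq:weights}, and $u \in \R_{n-1}[x]$. We first expand the convolution over the roots of $g$.

\begin{lemma}\label{lem:expand}
With $P_j := u *_{n-1} g_j$, we have
\[
    u *_n g = \sum_j d_j P_j,
    \qquad\qquad
    (xu) *_n g = \sum_j d_j \big(x-(n-1)b-\beta_j\big) P_j.
\]
\end{lemma}

\begin{proof}
Since $\Delta^n u=0$, the definition gives $u *_n g = u *_{n-1} \Delta g$, which is the first identity. The second is linear in $u$, so it suffices to treat $u=e_{n-1}(x-s)$. Then $P_j=g_j(x-s)$ and $(x-s+(n-1)b)\,u = n\,e_n(x-s)$. By \eqref{eq:unit} and $\sum_j d_j=n$,
\[
    \big((x-s+(n-1)b)\,u\big) *_n g = n\,g(x-s) = \sum_j d_j (x-s-\beta_j) P_j.
\]
Now add $s-(n-1)b$ times the first identity.
\end{proof}

Fix $z$ with $\im z>0$. Define an alternating bilinear form on $\R[x]$, and a real number $W_n(u,g)$, by
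\[
    \langle P,Q \rangle := \im\big(P(z)\overline{Q(z)}\big),
    \qquad\qquad
    W_n(u,g) := \big\langle (xu) *_n g,\; u *_n g \big\rangle.
\]
The next identity is the heart of the proof. Note that $u$ changes sides in it.

\begin{proposition}\label{prop:sos}
We have
\[
    W_n(u,g) = (\im z)\,\big|(u *_n g)(z)\big|^2 + \sum_{j<k} d_j d_k (\beta_j-\beta_k)^2\; W_{n-1}(g_{jk},u).
\]
\end{proposition}

\begin{proof}
Let $S := u *_n g = \sum_k d_kP_k$. Lemma \ref{lem:expand} gives $(xu) *_n g = (x-(n-1)b)S - \sum_j d_j\beta_jP_j$. Pairing this with $S$, we get
\[
    W_n(u,g) = (\im z)|S(z)|^2 - \sum_{j,k} d_jd_k\beta_j \langle P_j,P_k \rangle
             = (\im z)|S(z)|^2 + \sum_{j<k} d_jd_k(\beta_k-\beta_j) \langle P_j,P_k \rangle.
\]
For $j<k$, put $A := (xg_{jk}) *_{n-1} u$ and $B := g_{jk} *_{n-1} u$. By commutativity, $P_j=A-\beta_kB$ and $P_k=A-\beta_jB$. Hence $\langle P_j,P_k \rangle = (\beta_k-\beta_j)\langle A,B \rangle = (\beta_k-\beta_j)W_{n-1}(g_{jk},u)$.
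\end{proof}

\begin{corollary}\label{cor:positive}
If $u$ and $g$ are $b$-mesh of degrees $n-1$ and $n$, then $W_n(u,g) \geq 0$.
\end{corollary}

\begin{proof}
Induct on $n$. For $n=1$, the sum in Proposition \ref{prop:sos} is empty. For $n>1$, its coefficients are non-negative by \eqref{eq:weights}, and $g_{jk}$ and $u$ are $b$-mesh of degrees $n-2$ and $n-1$.
\end{proof}

\subsection{Mesh Preservation}

\begin{mainagain}
Let $b>0$. If $p,r \in \R_n[x]$ are $b$-mesh, then $p \boxplus_b^n r$ is $b$-mesh.
\end{mainagain}

\begin{proof}
We may assume that $n \geq 1$ and $p,r \neq 0$. Let $h := p *_n r$. By Lemma \ref{lem:criterion}, it is enough to show that $\langle h(x-b),h \rangle \geq 0$ for each fixed $z$ with $\im z>0$. The left side is continuous in $p$ and $r$. A $b$-mesh polynomial $f$ of degree $m<n$ is the limit, as $T \to \infty$, of $f \cdot \prod_{k=1}^{n-m}\big(1-\frac{x}{kT}\big)$, which is $b$-mesh of degree $n$ for large $T$. So we may assume that $p$ and $r$ have degree $n$.

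Let $\alpha_1,\dots,\alpha_n$ be the roots of $p$, and let $p_i := p/(x-\alpha_i)$. Applying \eqref{eq:weights} to $p$ gives $p(x-b) = p - b\sum_i c_ip_i$ with all $c_i \geq 0$. By \eqref{eq:unit}, $h(x-b) = h - b\sum_i c_i\,(p_i *_n r)$. Also $h = (xp_i) *_n r - \alpha_i\,(p_i *_n r)$ for each $i$. Therefore
\[
    \langle h(x-b),h \rangle = b\sum_i c_i \langle h,\; p_i *_n r \rangle = b\sum_i c_i\, W_n(p_i,r) \geq 0
\]
by Corollary \ref{cor:positive}.
\end{proof}

\section{The Analytic Connection using Translates of the Unit}\label{sect:limit}

Here $b \geq 0$, with $\Delta_0 := \partial_x$. Equation \eqref{eq:unit} and the spanning property after it remain true for $b=0$ and over $\C$. For $Q>0$ and $f,g \in \C_n[x]$ with coefficients $f^{[k]},g^{[k]}$, the $Q$-multiplicative convolution is
\[
    f \boxtimes_Q^n g := \sum_{k=0}^n \binom{n}{k}_Q^{-1} Q^{-\binom{k}{2}} (-1)^k f^{[k]} g^{[k]} x^k,
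\]
where $\binom{n}{k}_Q$ is the Gaussian binomial coefficient. For positive $q \neq 1$, the linear map $E_{q,b}$ sends $k!\,e_k$ to $\prod_{j=0}^{k-1} \frac{1-q^{jb}x}{1-q}$. As $q \to 1$ we have $\frac{1-q^x}{1-q} \to x$, and so $[E_{q,b}(f)](q^x) \to f$ for every polynomial $f$. Both limits are uniform on compact sets.

The idea is that both convolutions have a unit, and that $E_{q,b}$ matches the two units up to a scalar.

\begin{limitagain}
For $b \geq 0$ and $p,r \in \C_n[x]$, uniformly on compact sets,
\[
    \lim_{q \to 1}\, (1-q)^n \left[E_{q,b}(p) \boxtimes_{q^b}^n E_{q,b}(r)\right](q^x) = \frac{1}{n!}\; p \boxplus_b^n r.
\]
\end{limitagain}

\begin{proof}
Write $P_q$, $R_q$, $V_q$ for the images of $p$, $r$, $n!\,e_n$ under $E_{q,b}$, and let $Q=q^b$. The $q$-binomial theorem states that $(1-q)^nV_q = \prod_{j=0}^{n-1}(1-Q^jx) = \sum_k \binom{n}{k}_Q Q^{\binom{k}{2}}(-x)^k$. Hence, for every $a$,
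\begin{equation}\label{eq:qunit}
    (1-q)^n\, P_q \boxtimes_Q^n V_q(ax) = P_q(ax).
\end{equation}
Choose real $s_0,\dots,s_n$ such that the polynomials $e_n(x+s_i)$ form a basis of $\C_n[x]$, and write $r = n!\sum_i c_i\,e_n(x+s_i)$. Consider the linear system
\[
    \sum_{i=0}^n c_i(q)\,V_q(q^{s_i+t}) = R_q(q^t), \qquad t=0,1,\dots,n.
\]
As $q \to 1$, it tends to a nonsingular system with solution $(c_i)$. So for $q$ near $1$ it has a unique solution, and $c_i(q) \to c_i$. The $n+1$ points $q^t$ are distinct, so $R_q = \sum_i c_i(q)V_q(q^{s_i}x)$. By \eqref{eq:qunit} and then \eqref{eq:unit},
\[
    (1-q)^n \big[P_q \boxtimes_Q^n R_q\big](q^x) = \sum_i c_i(q)\,P_q(q^{x+s_i})
    \;\longrightarrow\; \sum_i c_i\,p(x+s_i) = \frac{1}{n!}\;p \boxplus_b^n r. \qedhere
\]
\end{proof}

\section{Conclusion}

\subsubsection*{Interlacing}

Let $p$ and $r$ be $b$-mesh of degree $n$. If $f = cp+\sum_i a_ip_i$ with $c \in \R$ and all $a_i \geq 0$, then Corollary \ref{cor:positive} gives $\langle p *_n r,\, f *_n r \rangle = \sum_i a_iW_n(p_i,r) \geq 0$. This is the interlacing theorem of \cite{LR} in Hermite--Biehler form.

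\subsubsection*{The largest root}

The last section of \cite{LR} asks for a mesh version of the triangle inequality for the largest root $\lambda(\cdot)$. Lemma \ref{lem:expand} supplies one: if $p$ and $r$ are $b$-mesh of degree $n \geq 1$, then
\[
    \lambda(p \boxplus_b^n r) \leq \lambda(p)+\lambda(r).
\]
To see this, take $p$ and $r$ monic. We show by induction that $p *_n r$ is positive for $x>\lambda(p)+\lambda(r)$. Let $\alpha_1$ be the smallest root of $p$, so that $\alpha_1+(n-1)b \leq \lambda(p)$. With $\beta_j$ and $d_j$ the roots and weights of $r$, the lemma gives
\[
    p *_n r = \sum_j d_j \big(x-\alpha_1-(n-1)b-\beta_j\big)\,(p_1 *_{n-1} r_j).
\]
For such $x$ the linear factors are positive. So is each $p_1 *_{n-1} r_j$, by induction (it equals $1$ if $n=1$). Since the $d_j$ are non-negative with sum $n$, the claim follows.

\end{document}
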